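\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ot}{\widetilde{O}}

\title{Updating the Betweenness Centrality of All Nodes\\ Faster than Recomputing It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Betweenness centrality scores a node by the shortest paths that run through it. In a graph with $n$ nodes and $m$ arcs, the score of one node can be updated in $O(n^2)$ time after an arc insertion. For the scores of all nodes, the known dynamic algorithms are in the worst case no faster than rerunning Brandes's $\Ot(mn)$ algorithm. We show that recomputation can be beaten. For every $\varepsilon>0$ there is a $\delta>0$ such that, whenever $m\ge n^{\omega-1+\varepsilon}$, all exact scores can be maintained in $O(mn^{1-\delta})$ amortized time per insertion, deletion or weight change. Here $\omega$ is the exponent of matrix multiplication, so the recent bound $\omega\le 9/4$ covers all $m\ge n^{5/4+\varepsilon}$. The result holds for directed graphs with positive real weights, any diameter and any number of tied shortest paths. For insertions and weight decreases we obtain a worst-case bound. We also show that no combinatorial algorithm can do the same. Under the Combinatorial Clique Hypothesis, such algorithms need $(mn)^{1-o(1)}$ amortized time per insertion at every density, even in unweighted undirected graphs.
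\end{abstract}

\section{Introduction}

Betweenness centrality is one of the standard tools for finding the important nodes of a network. Brandes's algorithm~\cite{Brandes} computes it for all nodes in $O(mn+n^2\log n)$ time. Networks change, however, and many applications need the scores again after each change. The greedy algorithm of Bergamini et al.~\cite{BCDMSV} for improving the centrality of a node evaluates a long sequence of arc insertions. The clustering method of Girvan and Newman~\cite{GN} evaluates a long sequence of deletions.

Bergamini et al.\ showed that the score of a \emph{single} node can be updated in $O(n^2)$ time after an insertion. They also pointed out a gap: for the scores of \emph{all} nodes, no update algorithm was known with a worst-case bound below $O(mn)$. The gap matters for their problem, since the ranking of a node depends on all the scores. Earlier, Kintali~\cite{Kintali} had asked whether all scores can be maintained in $O(n^2)$ amortized time and $O(n^2)$ space.

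The difficulty is caused by ties. Distances can be maintained in $\Ot(n^2)$ amortized time~\cite{DI}, but betweenness depends on all shortest paths. The $n$ shortest-path DAGs may have $\Theta(mn)$ arcs in total, so a faster algorithm cannot even read them. Moreover, each source has its own DAG and its own topological order, and one update can change all of them. In this paper we address the following question: can the betweenness of all nodes be updated polynomially faster than it can be recomputed?

\paragraph*{Our contribution}
$(i)$ We give a fully dynamic algorithm for weighted directed graphs with amortized update time $O(mn^{1-\delta})$ whenever $m\ge n^{\omega-1+\varepsilon}$ (Section~\ref{sec:dynamic}). These are exactly the densities at which $n^\omega$ is polynomially smaller than $mn$. With $\omega\le 9/4$ \cite{OpenAI,Pass}, the update time is $O(m^{20/21}n^{89/84+\eta})$ for every $\eta>0$ and $m\ge n^{5/4}$. If $\omega=2$, recomputation is beaten for all $m\ge n^{1+\varepsilon}$.
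$(ii)$ For insertions and weight decreases, the setting of~\cite{BCDMSV}, we obtain the \emph{worst-case} update time $O(m^{10/11}n^{49/44+\eta})$ in the same range (Section~\ref{sec:incremental}).
$(iii)$ We prove that a combinatorial algorithm with amortized insertion time $O((mn)^{1-\delta})$, at any one density, would refute the Combinatorial Clique Hypothesis (Section~\ref{sec:hardness}). Under this hypothesis the gap observed in~\cite{BCDMSV} is real for combinatorial algorithms, and Kintali's question has a negative answer for them.

Our algorithms avoid reading the DAGs by grouping the arcs into \emph{pieces} whose weights are differences of node potentials. Whether a set of arcs has this property depends on the weights alone, so pieces survive updates that change every distance. Inside a piece, the shortest-path DAG of any source is a disjoint union of induced subgraphs. Hence the sources can share matrix products, provided that we schedule them so that many need the same matrix at the same time (Section~\ref{sec:pieces}).

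\section{Related work}

\paragraph*{Dynamic algorithms for betweenness centrality}
The algorithms of Green et al.~\cite{Green}, Kas et al.~\cite{Kas} and Bergamini et al.~\cite{iBet} restrict the work to the part of the graph affected by an update. They are fast in practice, but that part can be the whole graph. The closest results with proven guarantees use the parameter $\nu^*$, the maximum number of arcs on shortest paths through one node. Nasre, Pontecorvi and Ramachandran~\cite{NPR} handle insertions in $O(n\nu^*)$ time. Pontecorvi and Ramachandran~\cite{PR} handle arbitrary updates in $O((\nu^*)^2\log^2 n)$ amortized time. These bounds are excellent when ties are rare, but $\nu^*$ can be $\Theta(m)$. Other algorithms maintain additive approximations by sampling paths~\cite{BM}. To our knowledge, no earlier dynamic algorithm for exact betweenness beats $mn$ by a polynomial factor on all weighted graphs of a given subquadratic density.

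\paragraph*{Static algorithms}
In unweighted graphs, matrix multiplication yields betweenness in time $n^\omega$ times the diameter~\cite{Kintali}, and it also speeds up the counting of shortest paths~\cite{CVX21}. In weighted graphs with unique shortest paths, betweenness is subcubic-equivalent to all-pairs shortest paths~\cite{AGV}. Alman and Vassilevska Williams~\cite{AVW} recently solved the latter problem in truly subcubic time. Their exponent is close to $3$, so it improves on $mn$ only for very dense graphs. We do not use their result.

\paragraph*{Techniques}
Our pieces are related to the triangle decomposition of Chan, Vassilevska Williams and Xu~\cite{CVX23}, which splits the zero-weight triangles of a dense graph into a few structured subgraphs and a remainder. Extracting structure only when a query reveals it is an idea of Larsen and Williams~\cite{LW}. The recursive halving in Lemma~\ref{lem:solve} is that of relaxed multiplication~\cite{vdH}, and the snapshots in Section~\ref{sec:incremental} follow Thorup~\cite{Thorup}. Our lower bound uses the grouping of clique nodes into tuples~\cite{NP} and the rollback technique of~\cite{AV}. Jin and Xu~\cite{JX} used cliques to prove dynamic lower bounds that allow polynomial preprocessing.

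\section{Notation and problem statement}

Let $G=(V,E)$ be a directed graph on $n$ nodes with positive real weights $w$. An undirected edge is a pair of opposite arcs. We write $d_{st}$ for the distance from $s$ to $t$, $\sigma_{st}$ for the number of shortest paths (with $\sigma_{ss}=1$), and $\sigma_{stv}$ for the number of those that contain $v$. The betweenness of $v$ is
\[
b_v=\sum_{s,t\neq v,\ s\ne t,\ \sigma_{st}\neq 0}\frac{\sigma_{stv}}{\sigma_{st}} .
\]
We study the following problem.
\begin{center}
\begin{tabular}{lp{0.75\textwidth}}
\hline
\multicolumn{2}{c}{\textbf{Dynamic Betweenness}}\\
\hline
\textbf{Given:} & A weighted directed graph on $n$ nodes, and a bound $m$, with $n\le m\le n^2$, on its number of arcs at all times\\
\textbf{Update:} & Insert an arc, delete an arc, or change the weight of an arc\\
\textbf{Output:} & After every update, $b_v$ for all $v\in V$\\
\hline
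\end{tabular}
\end{center}

Weights are only added, subtracted and compared. As in the usual analysis of Brandes's algorithm, an arithmetic operation on path counts or scores takes unit time. Our algorithms never branch on these numbers. We discuss their bit length at the end of Section~\ref{sec:dynamic}. The notation $\Ot$ hides polylogarithmic factors, and logarithms are binary. Throughout, we fix a rational $\tau$ with $\omega<\tau\le 3$, so that two $h\times h$ matrices can be multiplied with $O(h^\tau)$ operations. We put $\theta=\tau/2>1$.

An arc $(u,v)$ is \emph{$s$-tight} if $d_{su}+w(u,v)=d_{sv}<\infty$. The shortest paths from $s$ are exactly the paths from $s$ that consist of $s$-tight arcs. Given values $g_s(v)$ on the nodes reachable from $s$, the \emph{forward} and \emph{backward systems} of $s$ are, respectively,
\[
x_s(v)=g_s(v)+\sum_{(u,v)\ s\text{-tight}}x_s(u)
\qquad\text{and}\qquad
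x_s(u)=g_s(u)+\sum_{(u,v)\ s\text{-tight}}x_s(v).
\]
Each has a unique solution because the $s$-tight arcs form a DAG. If $g_s$ is the indicator of $s$, the forward system has the solution $\sigma_{sv}$. If $g_s(t)=1/\sigma_{st}$, the backward system has the solution
\begin{equation}\label{eq:z}
z_s(v)=\sum_{t:\ d_{sv}+d_{vt}=d_{st}<\infty}\frac{\sigma_{vt}}{\sigma_{st}}.
\end{equation}
Since $\sigma_{stv}=\sigma_{sv}\sigma_{vt}$ for the nodes $t$ in this sum, and $\sigma_{stv}=0$ for the others,
\begin{equation}\label{eq:b}
b_v=\sum_{s\neq v:\ d_{sv}<\infty}\bigl(\sigma_{sv}z_s(v)-1\bigr).
\end{equation}
This is Brandes's accumulation~\cite{Brandes}. It reduces betweenness to $n$ forward and $n$ backward systems.

\section{Hardness of combinatorial updates}\label{sec:hardness}

The \emph{Combinatorial Clique Hypothesis} states that, for all constants $k\ge3$ and $\gamma>0$, no combinatorial algorithm detects a $k$-clique in an $N$-node graph in $O(N^{k-\gamma})$ time (see~\cite{JX,BG}). As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication. The formal content of the next theorem is an elementary reduction, which applies to any algorithm.

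\begin{theorem}\label{th:hard}
Let $1\le\mu\le2$ and $0<\delta<1$ be constants, and let $m=n^\mu$. Suppose that an algorithm $\mathcal A$ preprocesses an unweighted undirected $n$-node graph in polynomial time, and then maintains all scores under any sequence of insertions that keeps the number of edges at most $m$, in total time $O(m\cdot(mn)^{1-\delta})$. Then, for some constant $k$, a $k$-clique can be detected in $O(N^{k-1})$ time. The clique algorithm is combinatorial if $\mathcal A$ is.
\end{theorem}

\begin{proof}
Let $O(n^p)$ bound the preprocessing time. Put $a=\lceil4/\delta\rceil$ and $r=\lfloor(\mu-1)a\rfloor$, and choose an integer $q\ge\max\{a+r,(a+1)p\}$. Put $k=2a+r+q$ and $C=a^2+2aq$.

Let $H$ be a graph on $N$ nodes. By a \emph{tuple} we mean a sequence of pairwise adjacent nodes of $H$. Let $S$ and $T$ be two copies of the set of $a$-tuples, $X$ the set of $r$-tuples, and $Y$ the set of $q$-tuples. We may assume that these sets are nonempty. For tuples $s$ and $t$, let $\kappa(s,t)$ be the number of pairs $(i,j)$ such that $s_i$ and $t_j$ are non-adjacent, where equal nodes count as non-adjacent. Call $s$ and $t$ \emph{compatible} if $\kappa(s,t)=0$. Then $H$ has a $k$-clique if and only if some $s\in S$, $t\in T$, $x\in X$ and $y\in Y$ are pairwise compatible.

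\emph{The graph.} We build a graph with layers $0,\dots,5$ in which edges join consecutive layers. Layer $0$ is $S$ and layer $5$ is $T$. Layers $1$ to $4$ consist of disjoint gadgets of two kinds.
\begin{itemize}
\item For each $x\in X$, split $S$ into the tuples that are compatible with $x$ and the others, and split $T$ likewise. For each of the four choices of a part $A\subseteq S$ and a part $B\subseteq T$, add a path through layers $1$ to $4$. Join its first node to all of $A$ and its last node to all of $B$. Let $v_x$ be the first node of the path for the two compatible parts.
\item A \emph{switch} for a set $A\times B\subseteq S\times T$ has one node in layer $1$, joined to all of $A$ and to $CN^a$ nodes in layer $2$. It also has one node in layer $4$, joined to all of $B$ and to $CN^a$ nodes in layer $3$. To \emph{press} the switch is to insert a new edge between its nodes in layers $2$ and $3$.
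\end{itemize}
The gadgets of the first kind give each pair $(s,t)\in S\times T$ exactly $|X|$ paths of length $5$, so $d_{st}=5$. Pressing a switch increases $\sigma_{st}$ by one if $(s,t)\in A\times B$, and leaves it unchanged otherwise.

For a position $i\le a$ and a node $h$ of $H$, let $S_{ih}$ be the set of $s\in S$ with $s_i$ non-adjacent to $h$. Define $T_{ih}$ likewise. We include one switch for $S\times T$ and, for all $i,j\le a$ and all $h$, one for each of
\[
\{s:s_i=h\}\times T_{jh},\quad S_{ih}\times T,\quad (S\setminus S_{ih})\times T,\quad S\times T_{ih},\quad S\times(T\setminus T_{ih}).
\]
There are $O(N)$ switches. Before preprocessing, we press each switch $\{s:s_i=h\}\times T_{jh}$ once. This establishes the invariant
\begin{equation}\label{eq:inv}
\sigma_{st}=J+\kappa(s,t)\quad\text{for all }(s,t)\in S\times T,
\end{equation}
where $J\ge1$ is a known integer, initially $|X|$.

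\emph{Reading the scores.} We run four copies of $\mathcal A$. In copy $(i,j)\in\{0,1\}^2$, a leaf is attached to every node of $S$ if $i=1$, and to every node of $T$ if $j=1$. Leaves do not affect the shortest paths between other nodes. Consider the combination $b^{11}_{v_x}-b^{10}_{v_x}-b^{01}_{v_x}+b^{00}_{v_x}$ of the four scores of $v_x$. Every pair of endpoints cancels, except those formed by a leaf of $S$ and a leaf of $T$. So the combination equals $2f_x$, where
\[
f_x=\sum_{(s,t)\in S\times T}\frac{\sigma_{stv_x}}{\sigma_{st}}=\sum_{s,t\text{ compatible with }x}\frac1{\sigma_{st}} .
\]

\emph{Testing one tuple $y\in Y$.} For all $i\le a$ and $j\le q$, press the switches for $S_{iy_j}\times T$ and $S\times T_{iy_j}$. Now $\sigma_{st}=J+\kappa(s,t)+\kappa(s,y)+\kappa(t,y)$. Let $n_{x\ell}$ be the number of pairs $(s,t)$, both compatible with $x$, for which the three $\kappa$-terms add up to $\ell$. Note that this sum is at most $C$. Press the switch for $S\times T$ a total of $C$ times, reading all $f_x$ before the first press and after each one. This gives
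\[
\sum_{\ell=0}^{C}\frac{n_{x\ell}}{J+i+\ell}\qquad\text{for } i=0,\dots,C .
\]
The coefficients form a nonsingular Cauchy matrix of constant size, so we can solve for $n_{x0}$. The tuple $y$ extends to a $k$-clique if and only if $n_{x0}>0$ for some $x$ compatible with $y$. Finally, for all $i\le a$ and $j\le q$, press the switches for $(S\setminus S_{iy_j})\times T$ and $S\times(T\setminus T_{iy_j})$. This restores~\eqref{eq:inv}, with $J$ increased by $C+2aq$. The test uses $O(1)$ insertions and presses no switch more than $C$ times.

\emph{Running time.} Split $Y$ into at most $N^{q-a-r}$ batches of at most $N^{a+r}$ tuples. After each batch, return $\mathcal A$ to its preprocessed state by undoing its memory writes. Since $r\le a$, no switch runs out of edges during a batch. The graph always has $O(N^{a+1})$ nodes and $O(N^{a+r+1})$ edges. Pad it with isolated nodes to $n=\lambda N^{a+1}$ nodes, for a large constant $\lambda$. Since $a+r+1\le(a+1)\mu\le a+r+3$, it has at most $m$ edges, and $m=O(N^{a+r+3})$. Using $mn\ge N^{2a}$, the batches take total time
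\[
O\bigl(N^{q-a-r}\,m^2n\,(mn)^{-\delta}\bigr)=O\bigl(N^{k+7-2a\delta}\bigr)=O(N^{k-1}).
\]
The construction, the preprocessing and the $O(N^{q+r})$ remaining operations also fit in this bound.
\end{proof}

The entries of the inverse Cauchy matrix are polynomially bounded, so the proof only needs the scores up to an inverse polynomial error. For $\mu=1$ we have $|X|=1$, and the proof reads the score of a single node. Thus the $O(n^2)$ update time of~\cite{BCDMSV} is also conditionally optimal for combinatorial algorithms, up to subpolynomial factors.

\section{Accumulating dependencies with matrix products}\label{sec:pieces}

In this section we show how to solve the forward and backward systems of all sources together, given a suitable partition of the arcs. We fix an integer $R\ge2$ and put
\[
\Lambda=\frac{m}{Rn^\theta},\qquad L=R^{1/(\theta-1)}\ge 2 .
\]

\subsection{Decomposition into pieces}

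A \emph{decomposition} partitions $E$ into a \emph{pool} and some \emph{pieces}. A piece $P$ has a fixed node set $V_P$, a fixed potential $\varphi_P:V_P\to\mathbb R$, and a set $E_P\subseteq V_P\times V_P$ of arcs such that
\[
w(u,v)=\varphi_P(v)-\varphi_P(u)\qquad\text{for all }(u,v)\in E_P .
\]
The node sets of different pieces may overlap. After a piece is created, arcs may leave it but never enter it.

For a source $s$, partition the nodes of $V_P$ that are reachable from $s$ according to the value of $d_{sv}-\varphi_P(v)$. We call the parts the \emph{$s$-classes} of $P$. By the definition of a piece,
\begin{equation}\label{eq:class}
\text{an arc of $E_P$ is $s$-tight if and only if its endpoints lie in the same $s$-class.}
\end{equation}
A class is \emph{large} if it has at least $|V_P|/L$ nodes, and \emph{small} otherwise. Each piece has at most $L$ large $s$-classes. An $s$-tight arc is \emph{$s$-loose} if it is in the pool, or if it belongs to a piece and lies within a small $s$-class of that piece. We will handle loose arcs one at a time and large classes by matrix products.

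Initially all arcs are in the pool. Pieces are created by two rules, each applied for some source $s$.
\begin{itemize}
\item[(R1)] If at least $\Lambda n^\theta=m/R$ arcs of the pool are $s$-tight, move them to a new piece. Its nodes are those reachable from $s$, and its potential is $v\mapsto d_{sv}$.
\item[(R2)] If a small $s$-class $X$ of a piece $P$ contains both endpoints of at least $\Lambda|X|^\theta$ arcs of $E_P$, move these arcs to a new piece. Its node set is $X$, and its potential is the restriction of $\varphi_P$.
\end{itemize}
The decomposition is \emph{stable} if no rule applies for any source. We allow the graph to change between applications of the rules. An updated arc leaves its current part and, unless it was deleted, enters the pool. We assume that \emph{arcs enter the pool at most $2m$ times in total}, counting the initial arcs.

\begin{lemma}\label{lem:size}
Let $M=2m\log n$. The rules move arcs at most $M$ times in total, and $\sum_P|V_P|^\theta\le M/\Lambda$, where the sum is over all pieces ever created. If no rule applies for $s$, then at most $(m+M)/R$ arcs are $s$-loose.
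\end{lemma}

\begin{proof}
Give level $1$ to the pieces created by (R1), and level $j+1$ to those that (R2) creates from a piece of level $j$. A piece of level $j$ has at least $2$ and at most $n/L^{j-1}$ nodes, so $j\le\log n$. Hence an arc is moved at most $\log n$ times for each time it enters the pool. Creating $P$ moves at least $\Lambda|V_P|^\theta$ arcs, which proves the first two claims.

Suppose that no rule applies for $s$. The pool has fewer than $m/R$ arcs that are $s$-tight. The number of $s$-loose arcs in a piece $P$ is at most
\[
\sum_{X\text{ small}}\Lambda|X|^\theta\le\Lambda\Bigl(\frac{|V_P|}{L}\Bigr)^{\theta-1}|V_P|=\frac{\Lambda|V_P|^\theta}{R}.
\]
Summing over the pieces gives at most $M/R$.
\end{proof}

\subsection{Solving all systems together}

\begin{lemma}\label{lem:solve}
Suppose that we are given all distances, a stable decomposition, and the list of $s$-loose arcs for every $s$. Then the $n$ forward systems, or the $n$ backward systems, can be solved for arbitrary values $g_s(v)$ in time
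\[
\Ot\bigl(mn/R+R^{2+2/(\tau-2)}\,n^\tau\bigr).
\]
\end{lemma}

\begin{proof}
We treat the forward systems. For the backward systems, reverse all the orders and arcs below.

\emph{Blocks.} Fix a numbering of $V$. Order each $V_P$ by $\varphi_P$, breaking ties by number. Split this list into a first half $I$ and a second half $J$, and split both halves recursively. Every pair $B=(I,J)$ that arises is a \emph{block} of size $|B|=|I|+|J|$. Its matrix $A_B\in\{0,1\}^{J\times I}$ records the arcs of $E_P$ from $I$ to $J$. Weights are positive, so every arc of $E_P$ goes forward in the order and appears in exactly one block. The blocks at one depth of the recursion in $P$ are disjoint. Hence Lemma~\ref{lem:size} gives
\[
W:=\sum_B|B|^\theta\le\lceil\log n\rceil\,M/\Lambda=\Ot(Rn^\theta),
\]
where the sum is over the blocks of all pieces.

\emph{The process of one source.} Source $s$ initializes $x_s=g_s$. It then visits the reachable nodes in order of distance, breaking ties by number. At node $u$ it does the following.
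\begin{enumerate}
\item For each $s$-loose arc $(u,v)$, it adds $x_s(u)$ to $x_s(v)$.
\item It considers each piece $P$, large $s$-class $X$ of $P$, and block $B=(I,J)$ of $P$ such that $u$ is the last node of $X\cap I$. For each of them in turn, it forms the vector $\xi$ that equals $x_s$ on $X\cap I$ and is zero on $I\setminus X$. It \emph{requests} the product $A_B\xi$ and waits for the answer. It then adds $(A_B\xi)_v$ to $x_s(v)$ for each $v\in X\cap J$.
\end{enumerate}
On $X$ the functions $d_{sv}$ and $\varphi_P(v)$ differ by a constant. So the visiting order agrees on $X$ with the order of $V_P$, and all of $X\cap J$ is visited after all of $X\cap I$. By~\eqref{eq:class}, the requests pass values only along $s$-tight arcs, and each $s$-tight arc that is not loose is used by exactly one request. Thus every $s$-tight arc $(u,v)$ passes $x_s(u)$ to $v$ exactly once, no earlier than the visit of $u$ and before the visit of $v$. By induction along the visiting order, the process solves the forward system.

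A process makes at most $L$ requests per block. Apart from the products, it takes $\Ot(m/R+LW)$ time, including the computation of its classes and of its list of requests.

\emph{Scheduling.} Run all $n$ processes until each has finished or is waiting. Suppose that $a\ge1$ processes are waiting, $q_B$ of them at block $B$. Choose the block that maximizes $q_B/|B|^\theta$. Since $\sum_Bq_B=a$, it satisfies
\[
q_B\ge a|B|^\theta/W .
\]
Answer its $q_B$ requests together, resume those processes, and repeat. A priority queue makes the choices in $O(\log n)$ time per request.

Answering the requests takes $\lceil q_B/|B|\rceil$ products of $|B|\times|B|$ matrices. Including the time to build $A_B$, this costs $O(|B|^\tau+q_B|B|^{\tau-1})$. As $\tau=2\theta$, we have $|B|^\tau\le q_B|B|^\theta W/a$ and $|B|^{\tau-1}\le|B|^\theta n^{\theta-1}$. So it suffices to charge each answered request
\[
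O\bigl(|B|^\theta\,(W/a+n^{\theta-1})\bigr).
\]
Consider the process that finishes $j$-th from last. Whenever one of its requests is answered, $a\ge j$. It is therefore charged $O(LW(W/j+n^{\theta-1}))$ in total. Summing over $j=1,\dots,n$ gives
\[
O\bigl(LW(W\log n+n^\theta)\bigr)=\Ot(LR^2n^\tau).
\]
This also covers the $\Ot(nLW)$ time spent outside the products. Finally, $L=R^{2/(\tau-2)}$.
\end{proof}

\section{Dynamic algorithm for the betweenness of all nodes}\label{sec:dynamic}

To use Lemma~\ref{lem:solve}, we must keep the decomposition stable and find the loose arcs without examining all $mn$ pairs of a source and an arc. We reduce both tasks to distance queries, for which we use the following result.\footnote{The data structure first makes shortest paths unique by a tie-breaking rule. We read only distances from it, so any valid rule will do. If a random rule is used, the time bound of Theorem~\ref{th:main} holds in expectation and the output is still exact. All our other steps are deterministic.}

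\begin{theorem}[Demetrescu and Italiano~\cite{DI}]\label{th:DI}
All distances in an $n$-node directed graph with non-negative real weights can be maintained under arc insertions, deletions and weight changes in $O(n^2\log^3n)$ amortized time per update, over any sequence of $\Omega(n)$ updates. A distance query takes $O(1)$ time.
\end{theorem}

\begin{theorem}\label{th:main}
Let $m\ge n^{\tau-1}$ and $c=(\tau-2)/(5\tau-6)$. Dynamic Betweenness can be solved in amortized time
\[
\Ot\Bigl(mn\cdot\bigl(n^{\tau-1}/m\bigr)^{c}\Bigr)
\]
per update, over any sequence of at least $m$ updates and including the initialization.
\end{theorem}

Put $K=\lfloor(m/n^{\tau-1})^c\rfloor$. We need to achieve time $\Ot(mn/K)$. If $K=1$, Brandes's algorithm does so. Otherwise we use Section~\ref{sec:pieces} with $R=K^2$. Since $1/c=5+4/(\tau-2)$ and $\tau-1\ge\theta$, we have
\begin{equation}\label{eq:param}
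\Lambda\ge K,\qquad n\le m/K,\qquad R^{2+2/(\tau-2)}n^\tau=K^{1/c-1}n^\tau\le mn/K .
\end{equation}

\subsection{Data structures}

We divide the updates into \emph{phases} of $m$ updates. At the start of a phase we discard all pieces and put all arcs in the pool. Arcs thus enter the pool at most $2m$ times per phase, and Lemma~\ref{lem:size} applies to each phase.

Within each part (the pool or a piece), the arcs with the same head are kept in \emph{groups}. An arc that enters a part joins the newest group for its head, unless that group has already received $K$ arcs or does not exist. In that case it opens a new group. An arc that leaves the part also leaves its group. By Lemma~\ref{lem:size} and~\eqref{eq:param}, $\sum_P|V_P|\le M/K$. So the number of groups opened in a phase is at most
\[
n+\sum_P|V_P|+\frac{2m+M}{K}\le\frac{3m+2M}{K}=:\Gamma .
\]

We maintain $\lceil\Gamma/n\rceil=\Ot(m/(nK))$ \emph{auxiliary graphs} with Theorem~\ref{th:DI}. Each consists of a copy of $G$ and $n$ extra nodes, called \emph{sinks}. Every group owns one sink. For each arc $(u,v)$ of the group, there is an arc of weight $w(u,v)$ from $u$ to that sink. Sinks have no outgoing arcs, so the auxiliary graphs also give the distances in $G$.

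The distance from $s$ to the sink of a group with head $v$ is the minimum of $d_{su}+w(u,v)$ over the arcs of the group. It is finite and equal to $d_{sv}$ if and only if the group contains an $s$-tight arc. We can therefore \emph{test} a group for an $s$-tight arc in constant time.

\subsection{Update}

An update is processed as follows.
\begin{enumerate}
\item Apply it to all auxiliary graphs. Remove the arc from its part and, unless it was deleted, put it in the pool.
\item Perform a \emph{round}, which handles the sources $s$ one after the other.
\begin{enumerate}
\item Compute the $s$-classes of all pieces.
\item Test every group of the pool. Also test every group of a piece whose head lies in a small $s$-class of that piece. Inspect all arcs of the groups with a positive test, and list those that are $s$-tight.
\item If the list shows that (R1) or (R2) applies for $s$, apply it once, abandon the round, and start a new round.
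\end{enumerate}
\item When a round is completed, compute all $\sigma_{sv}$ and then all $z_s(v)$ by Lemma~\ref{lem:solve}. Output the scores given by~\eqref{eq:b}.
\end{enumerate}
Whenever an arc enters or leaves a group, we update the corresponding sink.

By~\eqref{eq:class}, step 2(b) lists exactly the $s$-loose arcs. Counting the listed arcs in the pool and in each small class decides whether a rule applies. A completed round therefore certifies that the decomposition is stable and provides the lists required by Lemma~\ref{lem:solve}. Hence the output is correct.

\subsection{Time complexity}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first bound the cost of a round. For one source, the classes and the tests take $\Ot(\sum_P|V_P|+\Gamma)=\Ot(m/K)$ time. Each inspected group has at most $K$ arcs and contains an $s$-loose one. If no rule applies for $s$, then by Lemma~\ref{lem:size} we inspect $\Ot(Km/R)=\Ot(m/K)$ arcs. If a rule applies, we inspect at most $m$ arcs, and this happens for only one source in the round. So a round takes $\Ot(mn/K+m)=\Ot(mn/K)$ time.

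Every abandoned round moves at least one arc. A phase therefore has at most $M$ abandoned rounds and $m$ completed ones. By Lemma~\ref{lem:solve} and~\eqref{eq:param}, step 3 also takes $\Ot(mn/K)$ time.

It remains to pay for the auxiliary graphs. An update of $G$ is applied to all of them, at amortized cost $\Ot(n^2\cdot m/(nK))=\Ot(mn/K)$. A phase also causes $O(m+M)$ updates of arcs into sinks, including those of the reset at its start. Each affects one auxiliary graph and costs $\Ot(n^2)=\Ot(mn/K)$.

Thus a phase costs $\Ot(m\cdot mn/K)$. The initial graph is loaded into the auxiliary graphs by at most $m$ insertions, within the same bound.
\end{proof}

If $m\ge n^{\omega-1+\varepsilon}$, choosing $\tau<\omega+\varepsilon/2$ gives the update time $O(mn^{1-\delta})$ for some $\delta>0$. Letting $\tau$ approach $9/4$ from above gives $c\to1/21$ and the explicit bound stated in the introduction.

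\begin{corollary}
The betweenness of all arcs can be maintained within the bound of Theorem~\ref{th:main}. In particular, for $m\ge n^{\omega-1+\varepsilon}$ the method of Girvan and Newman~\cite{GN}, which repeatedly deletes an edge of largest betweenness, can be run on weighted graphs in $O(m^2n^{1-\delta})$ time instead of $\Ot(m^2n)$.
\end{corollary}

\begin{proof}
The score of an arc $(u,v)$ is the sum of $\sigma_{su}z_s(v)$ over the sources $s$ for which it is $s$-tight. We add the terms of loose arcs one at a time. For a piece $P$, form two matrices with rows indexed by $V_P$ and one column for each pair $(s,X)$, where $X$ is a large $s$-class of $P$. This column holds the values $\sigma_{su}$ in the first matrix and $z_s(u)$ in the second, for $u\in X$, and zeros elsewhere. By~\eqref{eq:class}, the first matrix times the transpose of the second gives the remaining terms for all arcs of $E_P$. There are at most $nL$ columns, so the product costs $O(nL|V_P|^{\tau-1})=O(Ln^\theta|V_P|^\theta)$. The sum over all pieces is $\Ot(LRn^\tau)=\Ot(mn/K)$. Selecting an edge to delete takes $m$ further comparisons.
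\end{proof}

\paragraph*{Bit length}
Suppose that the weights are $O(\log n)$-bit integers and that all path counts are at most $2^\beta$. The forward systems involve only integers. Before solving the backward systems, round each $1/\sigma_{st}$ to a multiple of $2^{-\beta-p}/n^2$. By~\eqref{eq:z} and~\eqref{eq:b}, this changes each score by at most $2^{-p}$. All numbers then have $O(\beta+p+\log n)$ bits, also inside the matrix products, whose recursion has logarithmic depth. So Theorem~\ref{th:main} holds on the word RAM, with additive error $2^{-p}$ and an extra factor $\Ot(\beta+p)$.

\section{Insertions in worst-case time}\label{sec:incremental}

If distances can only decrease, we can keep the decomposition of an old snapshot and correct for the few arcs added since. This needs neither amortization nor Theorem~\ref{th:DI}.

\begin{theorem}\label{th:inc}
Let $m\ge n^{\tau-1}$ and $c'=(\tau-2)/(3\tau-4)$. After $\Ot(mn)$ preprocessing, the betweenness of all nodes can be maintained deterministically under insertions and weight decreases in worst-case time $\Ot\bigl(mn\cdot(n^{\tau-1}/m)^{c'}\bigr)$ per update.
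\end{theorem}

\begin{proof}
Put $R=\lfloor(m/n^{\tau-1})^{c'}\rfloor$. As before, we may assume $R\ge2$. Since $1/c'=3+2/(\tau-2)$, the bound of Lemma~\ref{lem:solve} is $\Ot(mn/R)$. We also have $Rn^2\le mn/R$ and $Rn^\theta\le m$.

\emph{Snapshots.} We prepare a fixed graph $G^0$ as follows. Compute its distances $d^0$ and path counts $\sigma^0$. Make one pass over the sources, applying (R1) whenever possible. Then, for $j=1,2,\dots$, make one pass over the sources, applying (R2) whenever possible to the pieces of level $j$. During its pass and afterwards, a part can only lose arcs. So the final decomposition is stable. There are $O(\log n)$ passes, and each takes $\Ot(m+\sum_P|V_P|)=\Ot(m)$ time per source by Lemma~\ref{lem:size}. One more pass lists the loose arcs. The total time is $\Ot(mn)$.

We take a snapshot every $R$ updates and spread its preparation over the next $R$ updates, during which we use the previous one. We regard a weight decrease as the insertion of a lighter parallel arc; the heavier copy lies on no shortest path. Thus the current graph is a prepared graph $G^0$ together with a set $F$ of at most $2R$ new arcs.

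The current distances $d$ and counts $\sigma$ are maintained in $O(n^2)$ time per update, as in~\cite{BCDMSV}. When an arc $f=(p,q)$ is inserted, we compare $d_{sp}+w(f)+d_{qt}$ with $d_{st}$. If it is smaller, it becomes the new distance and $\sigma_{sp}\sigma_{qt}$ becomes the new count. If it is equal and finite, we add $\sigma_{sp}\sigma_{qt}$ to $\sigma_{st}$.

\emph{Computing the scores.} Give each current shortest path from $s$ to $t$ the mass $1/\sigma_{st}$. Then $b_v$ is the total mass of the paths containing $v$, minus the number of pairs $(s,t)$ with $d_{st}<\infty$ and $v\in\{s,t\}$. We split the paths according to their prefix from $s$ to $v$.

First consider the paths whose prefix avoids $F$. Call $v$ \emph{$s$-old} if $d^0_{sv}=d_{sv}<\infty$. The mass of these paths is the sum of $\sigma^0_{sv}z_s(v)$ over the sources $s$ for which $v$ is $s$-old. Here $z_s$ refers to the current graph. For an arc $(u,v)$ of $G^0$, the inequality $d\le d^0$ and the triangle inequality give two facts.
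\begin{itemize}
\item If $u$ is $s$-old, the arc is currently $s$-tight if and only if it is $s$-tight in $G^0$ and $v$ is $s$-old.
\item If the arc is $s$-tight in $G^0$ and $v$ is $s$-old, then $u$ is $s$-old.
\end{itemize}
Hence the function that equals $z_s$ on the $s$-old nodes, and zero elsewhere, solves the backward system of $s$ in $G^0$ with
\[
g_s(u)=\frac1{\sigma_{su}}+\sum_{(u,v)\in F\text{ currently $s$-tight}}z_s(v)
\]
for $s$-old $u$, and $g_s(u)=0$ otherwise. The right-hand sides involve at most $2Rn$ values $z_s(v)$, each computable from~\eqref{eq:z} in $O(n)$ time. Lemma~\ref{lem:solve} then solves all these systems in $\Ot(mn/R)$ time.

Now consider the paths whose prefix has $f=(p,q)$ as its last arc in $F$. Put
\[
\gamma_f(t)=\sum_{s:\ d_{sp}+w(f)+d_{qt}=d_{st}<\infty}\frac{\sigma_{sp}}{\sigma_{st}} .
\]
The mass of these paths is zero unless $v$ is $q$-old, in which case it is
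\[
\sigma^0_{qv}\sum_{t:\ d_{qv}+d_{vt}=d_{qt}<\infty}\sigma_{vt}\,\gamma_f(t).
\]
For one arc $f$ and all nodes $v$, this takes $O(n^2)$ time. The total update time is $\Ot(mn/R+Rn^2)=\Ot(mn/R)$.
\end{proof}

As $\tau$ approaches $9/4$, the exponent $c'$ approaches $1/11$, which gives the bound in the introduction.

\section{Conclusions}

The betweenness of all nodes can be updated polynomially faster than Brandes's algorithm recomputes it, on every weighted directed graph with $m\ge n^{\omega-1+\varepsilon}$. Under the Combinatorial Clique Hypothesis, no combinatorial algorithm achieves such a speedup at any density.

Our algorithms are theoretical. They rely on fast matrix multiplication and use more than $O(n^2)$ space, and we have not optimized the exponents $c$ and $c'$. Three questions remain open. The first is whether recomputation can be beaten for $n^{1+\varepsilon}\le m\le n^{\omega-1}$. The second is whether an algebraic algorithm can reach the $O(n^2)$ update time that Kintali asked for. The third is whether the $\Ot(mn)$ bound can be beaten statically at the densities of Theorem~\ref{th:main}. By Lemma~\ref{lem:solve}, it would suffice to compute the distances, a stable decomposition and its loose arcs in $O(mn^{1-\delta})$ time.

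\end{document}
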